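\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Maximizers of the adjoint Donaldson functional]
{Maximizers of the adjoint Donaldson functional: a proof by linear analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Berman: the critical points of the
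adjoint version of Donaldson's $L$-functional, on the space of positively
curved metrics on an ample line bundle, are global maximizers, and smooth
maximizers are unique modulo automorphisms when the adjoint bundle is
globally generated. The theorem contains the Ding--Tian inequality and the
Bando--Mabuchi uniqueness theorem. No Monge--Amp\`ere equation is solved in
the proof, and neither Bedford--Taylor theory nor non-linear regularity
theory is used. The inequality and its equality case are both read off from
one Taylor expansion at the critical point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Onofri's sharp form of the Moser--Trudinger inequality \cite{on} says that
the round metric maximizes a certain functional on the conformal class of
the two-sphere. The other maximizers are its images under M\"obius
transformations. On a Fano manifold $X$ the role of the round metric is
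played by a K\"ahler--Einstein metric. The inequality is then due to
Ding--Tian \cite{dt}, and the uniqueness of such metrics modulo
automorphisms to Bando--Mabuchi \cite{bm}.

Berman \cite[Theorem 1]{be} extended both results from $-K_X$ to an
arbitrary ample line bundle $L$. The exponential integral is replaced by a
Gram determinant on $H^0(X,L+K_X)$, a functional introduced by Berndtsson
\cite{b1} after Donaldson \cite{do2}. Berman used the theorem to prove,
among other things, Fang's conjecture on determinants of Dolbeault
Laplacians on the sphere.

\subsection{The present paper}

The proof in \cite{be} joins two maximizers by a weak geodesic and
constructs a holomorphic vector field at each time. So does its later
simplification by Berndtsson \cite{b2}. Most of the work is caused by the
metrics in the interior of the geodesic, which are not known beforehand to
be smooth or to have strictly positive curvature.

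We show that this work can be left out. It is enough to find one vector
field, at the initial metric, which is smooth by assumption. So little is
then required of the path that explicit Bergman metrics can take the place
of the geodesic.

\subsection{Setup and statement of the main result}

Let $L$ be an ample line bundle over a compact connected complex manifold
$X$ of dimension $n$. Fix a smooth metric $e^{-\psi_0}$ on $L$ such that
$\omega_0=dd^c\psi_0>0$, where $dd^c=\frac{i}{2\pi}\partial\dbar$. Put
\[
\omega_u=\omega_0+dd^cu,\qquad
\cH=\{u\in C^\infty(X,\mathbb{R}):\omega_u>0\},\qquad
\MA(u)=\frac{\omega_u^n}{\int_X\omega_0^n},
\]
and $\mu=\MA(0)$. The $L^1$-closure $\overline{\cH}$ of $\cH$ is the space
of $\omega_0$-plurisubharmonic functions. Its smooth elements are the smooth
$u$ with $\omega_u\geq0$. The energy
\begin{equation}\label{eq:E}
\cE(u)=\frac{1}{(n+1)\int_X\omega_0^n}\sum_{j=0}^n
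\int_Xu\,\omega_u^j\wedge\omega_0^{n-j}
\end{equation}
has differential $\MA(u)$ at any smooth $u$, as one sees by integrating by
parts.

For an $L$-valued $(n,0)$-form $s$ and a bounded measurable function $u$,
write
\[
|s|_u^2=i^{n^2}s\wedge\bar s\,e^{-\psi_0-u},\qquad \|s\|_u^2=\int_X|s|_u^2 .
\]
Let $N=\dim H^0(X,L+K_X)$. We assume $N\geq1$, since otherwise the theorem
below is vacuous. Define
\[
\cL(u)=-\frac1N\log\det\big(\langle s_i,s_j\rangle_u\big),\qquad
\cF=\cE-\cL,
\]
where $(s_i)$ is a basis of $H^0(X,L+K_X)$ which is orthonormal for
$\|\cdot\|_0$. The differential of $\cL$ at $u$ (see
Lemma~\ref{lem:taylor}) is the probability measure
\[
\beta_u=\frac1N\sum_{i=1}^N|s_i|_u^2,\qquad
(s_i)\text{ now orthonormal for }\|\cdot\|_u .
\]
Accordingly, $u\in\cH$ is called \emph{critical} if $\MA(u)=\beta_u$. Note
that $\beta_u$ is everywhere positive if and only if $L+K_X$ is globally
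generated.

Let $G$ be the identity component of the group of fiberwise linear
biholomorphisms of $L$ covering a biholomorphism of $X$. Thus
$\Aut_0(X,L)=G/\C^*$. The group $G$ acts on $\cH$ by
$u\mapsto g^*(\psi_0+u)-\psi_0$. The subgroup $\C^*$ acts by adding
constants, which does not change $\cF$.

\begin{thm}[Berman]\label{thm:main}
Let $L$ be an ample line bundle over $X$.
\begin{enumerate}
\item Every critical point maximizes $\cF$ on $\cH$.
\item Suppose that $L+K_X$ is globally generated. Then every smooth
maximizer of $\cF$ on $\overline{\cH}$ lies in $\cH$ and is critical. Any
two such maximizers agree up to an additive constant and the action of
$\Aut_0(X,L)$.
\end{enumerate}
\end{thm}

In (2) we only use maximality among the smooth elements of $\overline{\cH}$.

The measures $\MA(u)$ and $\beta_u$ are canonically attached to the metric
$e^{-\psi_0-u}$. Hence $G$ preserves the set of critical points. For the
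same reason, a change of the reference metric changes $\cE$ and $\cL$,
viewed as functionals of the metric, only by additive constants.

\subsection{Further relations to previous results}

The argument in \cite{be} uses Bedford--Taylor theory, a second order
estimate for weak geodesics such as Chen's \cite{ch}, the differentiability
theorem of Berman--Boucksom \cite{bbo}, and regularity theory of
Evans--Krylov type.

The simplest earlier approach that we know of is Berndtsson's \cite{b2}. It
is written for $L=-K_X$, and other line bundles are discussed in its
Section~9. It needs only a bounded solution of the homogeneous
Monge--Amp\`ere equation. This solution is regularized, an auxiliary linear
equation is solved at each time, and the solutions are shown to converge to
vector fields which are holomorphic both on $X$ and in time. The method has
recently been extended by Li--Sun--Wang--Zhou \cite{lswz}. Another proof of
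the Bando--Mabuchi theorem, by L.~Li \cite{ll}, follows the first
eigenspaces of weighted Laplacians along Chen's $\epsilon$-geodesics.

In the proof below there is no Dirichlet problem, no regularization, no
limit of vector fields or of operators, and no time dependence to examine.
On the other hand, \cite{b2,lswz} also cover singular situations, while our
argument depends on having a smooth critical point.

Several of our ingredients are known, and we include their short proofs.
Lemmas~\ref{lem:taylor}--\ref{lem:convex} are, for smooth functions, due to
Berndtsson \cite{b1}; the formulation with Toeplitz operators follows the
appendix of \cite{be}. The link between first eigenfunctions and
holomorphic vector fields goes back to Matsushima \cite{ma}, and
Lemma~\ref{lem:lift} is a standard lifting formula (see \cite{do1}). The
paths of Bergman metrics come from Donaldson \cite{do2} and Phong--Sturm
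\cite{ps}, and \eqref{eq:jensen} is a variant of an inequality in
\cite{do2}. Such paths were used to bound the K-energy from below in
\cite{do2,cl}. The idea of choosing an extremal point on an orbit appears,
with other functionals, in \cite{bm} and \cite{bb}. What is new, to our
knowledge, is the second order argument in Proposition~\ref{prop:key} and
the use of the pointwise inequality $v\leq u$ in Section~\ref{sub:proof}.

\subsection{Outline of the proof}

Suppose that $0$ is critical and that $\cE(u)=0$. Bergman metrics give a
path from $0$ to $u$ with a bounded initial velocity $v\leq u$. Expanding to
first order at $0$ gives $\cL(u)\geq0$, which is part (1). If $\cL(u)=0$,
the second order terms say that $v$ satisfies H\"ormander's inequality in
the reverse direction. Hence $v$ is smooth and its gradient is holomorphic.
Since $v\leq u$, the flow of this gradient moves $0$ strictly closer to $u$,
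unless $u=0$. So the point of the orbit which is closest to $u$ is $u$
itself.

\subsection*{Organization}

Section~\ref{sec:prel} contains the preliminaries and Section~\ref{sec:proof}
the proof of the theorem. Besides textbook facts (very ampleness of high
powers of $L$, Rellich's lemma, eigenfunction expansions and Green's
function on a compact manifold) we quote two results. They are the
Bochner--Kodaira--Nakano identity \eqref{eq:bkn} and the leading term
\eqref{eq:bt} in the asymptotics of the Bergman function.

\section{Preliminaries: functionals, Bergman paths and automorphisms}
\label{sec:prel}

Given $u\in\cH$, put $\psi=\psi_0+u$ and give $X$ the K\"ahler form
$\theta=i\partial\dbar\psi$. For a real function $f$ we write, in local
coordinates,
\[
|\dbar f|_u^2=\psi^{a\bar b}f_af_{\bar b},\qquad
\nabla_uf=\psi^{a\bar b}f_{\bar b}\frac{\partial}{\partial z_a},\qquad
\Delta_uf=\psi^{a\bar b}f_{a\bar b}.
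\]
The subscript $u$ is omitted when $u=0$. Thus
$\int|\dbar f|^2\mu=-\int f\Delta f\,\mu$ for smooth $f$, and
$\Delta w\geq-n$ for all $w\in\cH$.

\subsection{The functional $\cL$}

Let $u$ be smooth. Let $\Pi$ be the orthogonal projection onto
$H^0(X,L+K_X)$ and $(s_i)$ an orthonormal basis of this space, both with
respect to $\|\cdot\|_u$. For real $f\in L^2(X)$ put
\[
Q_u(f)=\frac1N\sum_{i=1}^N\|fs_i-\Pi(fs_i)\|_u^2 .
\]
This is a continuous quadratic form on $L^2(X)$.

\begin{lem}\label{lem:taylor}
For bounded measurable real $f$ we have, as $\|f\|_\infty\to0$,
\[
\cL(u+f)=\cL(u)+\int_Xf\beta_u-\tfrac12Q_u(f)+O(\|f\|_\infty^3).
\]
\end{lem}

\begin{proof}
The operator $T[f]s=\Pi(fs)$ on $H^0(X,L+K_X)$ is self-adjoint, with norm at
most $\|f\|_\infty$. Hence
\begin{align*}
N\big(\cL(u+f)-\cL(u)\big)&=-\tr\log T[e^{-f}]\\
&=\tr T[f]-\tfrac12\tr\big(T[f^2]-T[f]^2\big)+O(\|f\|_\infty^3).
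\end{align*}
The first trace in the last line is $N\int f\beta_u$. The second is
$\sum_i(\|fs_i\|_u^2-\|\Pi(fs_i)\|_u^2)=NQ_u(f)$.
\end{proof}

Now let $u\in\cH$. Every smooth $L$-valued $(n,1)$-form can be written
uniquely as $\eta=\theta\wedge\gamma$, with $\gamma$ of type $(n-1,0)$. If
$\dbar\eta=0$, the Bochner--Kodaira--Nakano identity reads
\begin{equation}\label{eq:bkn}
\|\dbar^*\eta\|^2=\|\eta\|^2+\|\dbar\gamma\|^2,
\end{equation}
with norms defined by $\theta$ and $e^{-\psi}$; see
\cite[Chapter VII, \S1]{de} or \cite[Section 2]{b1}. It gives H\"ormander's
estimate together with its equality case.

\begin{lem}\label{lem:horm}
Let $u\in\cH$, and let $f$ be a real function in the Sobolev space
$W^{1,2}(X)$, that is, $f$ and $df$ are square integrable. Then
\[
Q_u(f)\leq\int_X|\dbar f|_u^2\,\beta_u .
\]
If equality holds and $\beta_u>0$ everywhere, then $f$ is smooth and
$\nabla_uf$ is holomorphic.
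\end{lem}

\begin{proof}
The elliptic operator $\dbar^*\dbar$ on $L$-valued $(n,0)$-forms has kernel
$H^0(X,L+K_X)$. If $\dbar^*\dbar\alpha=\lambda\alpha$ and
$\dbar\alpha=\theta\wedge\gamma$, then \eqref{eq:bkn} gives
\[
\lambda(\lambda-1)\|\alpha\|^2=\|\dbar\gamma\|^2 .
\]
So the non-zero eigenvalues are at least $1$, and $\gamma$ is holomorphic
when $\lambda=1$. The forms $\alpha_i=fs_i-\Pi(fs_i)$ are in $W^{1,2}$ and
are orthogonal to the kernel. Expanding them in eigenforms gives
\[
\|\alpha_i\|^2\leq\|\dbar\alpha_i\|^2=\|\dbar f\wedge s_i\|^2
=\int_X|\dbar f|_u^2\,|s_i|_u^2 .
\]
The inequality follows by summing over $i$.

If equality holds, then $\dbar^*\dbar\alpha_i=\alpha_i$ for each $i$. In
particular $\alpha_i$, and hence $fs_i$, is smooth. The $s_i$ have no common
zero, so $f$ is smooth. Put $V=\nabla_uf$. Contracting the identity
$\theta\wedge s_i=0$ with $V$ gives
$\dbar\alpha_i=\theta\wedge(\sqrt{-1}\,\iota_Vs_i)$. Hence every
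$\iota_Vs_i$ is holomorphic, and therefore so is $V$.
\end{proof}

\begin{lem}\label{lem:convex}
Let $u_t$, $t\in\mathbb{R}$, be a smooth path in $\cH$ such that the local
weights $\psi_0(z)+u_{\tau+\bar\tau}(z)$ are plurisubharmonic in
$(\tau,z)$. Then $\cL(u_t)$ is convex.
\end{lem}

\begin{proof}
Semi-positivity of the complex Hessian in $(\tau,z)$ gives
$\ddot u_t\geq|\dbar\dot u_t|_{u_t}^2$. By Lemmas~\ref{lem:taylor} and
\ref{lem:horm},
\[
\frac{d^2}{dt^2}\cL(u_t)=\int_X\ddot u_t\,\beta_{u_t}-Q_{u_t}(\dot u_t)\geq0.
\qedhere
\]
\end{proof}

\subsection{Bergman paths}

Let $k$ be so large that $kL$ is very ample, and put $d_k=\dim H^0(X,kL)$.
Each $\phi\in\cH$ defines a Hermitian product
\[
H_\phi(\sigma,\sigma)=\int_X|\sigma|^2e^{-k(\psi_0+\phi)}\mu
\]
on $H^0(X,kL)$. Its normalized Bergman function is
$\rho_k(\phi)=d_k^{-1}\sum_j|\sigma_j|^2e^{-k(\psi_0+\phi)}$, where
$(\sigma_j)$ is an $H_\phi$-orthonormal basis. Note that $\rho_k(\phi)\mu$
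is a probability measure. The theorem of Bouche and Tian \cite{bo,ti} (see
also \cite[Theorem 4.1.1]{mm}) says that, for each fixed $\phi\in\cH$,
\begin{equation}\label{eq:bt}
\rho_k(\phi)\to\MA(\phi)/\mu\quad\text{uniformly on $X$ as }k\to\infty .
\end{equation}

For any Hermitian product $H$ on $H^0(X,kL)$, with orthonormal basis
$(\sigma_j)$, put
\[
\FS(H)=\frac1k\log\Big(\frac1{d_k}\sum_j|\sigma_j|^2e^{-k\psi_0}\Big)\in\cH,
\qquad
\cE_k(H)=-\frac1{kd_k}\log\frac{\det H}{\det H_0}.
\]
We have $\FS(H_\phi)=\phi+k^{-1}\log\rho_k(\phi)$. Differentiating the
determinant gives
$\cE_k(H_\phi)=\int_0^1\int_X\phi\,\rho_k(r\phi)\mu\,dr$, and the inner
integral is bounded by $\|\phi\|_\infty$. So \eqref{eq:bt} and dominated
convergence give
\begin{equation}\label{eq:limits}
\FS(H_\phi)\to\phi\ \text{ uniformly},\qquad\cE_k(H_\phi)\to\cE(\phi).
\end{equation}

To compare $H$ with $H_\phi$, choose an $H_\phi$-orthonormal basis
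$(\sigma_j)$ in which $H$ is diagonal, with entries $e^{-k\lambda_j}$. Put
$p_j=|\sigma_j|^2/\sum_l|\sigma_l|^2$. By concavity of the logarithm,
\begin{equation}\label{eq:diag}
\FS(H)-\FS(H_\phi)=\frac1k\log\sum_jp_je^{k\lambda_j}\geq\sum_jp_j\lambda_j .
\end{equation}
Since $\int p_j\rho_k(\phi)\mu=1/d_k$, integration gives
\begin{equation}\label{eq:jensen}
\int_X\big(\FS(H)-\FS(H_\phi)\big)\rho_k(\phi)\mu
\geq\frac1{d_k}\sum_j\lambda_j=\cE_k(H)-\cE_k(H_\phi).
\end{equation}

The next lemma is our substitute for a geodesic from $0$ to $u$. The
functions $v_t$ play the role of its difference quotients at $0$.

\begin{lem}\label{lem:path}
Let $u\in\cH$. There are measurable functions $v_t$, indexed by
$t\in\{1,\frac12,\frac13,\dots\}$, such that
\begin{itemize}
\item[(a)] $\min u\leq v_{t'}\leq v_t\leq u$ almost everywhere, for $t'\leq t$;
\item[(b)] $\cL(tv_t)\leq t\cL(u)$;
\item[(c)] $t\cE(u)\leq\cE(\phi)+\int_X(tv_t-\phi)\MA(\phi)$ for every
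$\phi\in\cH$.
\end{itemize}
\end{lem}

\begin{proof}
Choose an $H_0$-orthonormal basis $(\sigma_j)$ in which $H_u$ is diagonal,
with entries $e^{-k\lambda_j}$. Then $\lambda_j\geq\min u$. For real $t$ let
$H^t$ be the diagonal product with entries $e^{-kt\lambda_j}$, and put
\[
u_t^k=\FS(H^t)=\frac1k\log\Big(\frac1{d_k}\sum_j
e^{kt\lambda_j}|\sigma_j|^2e^{-k\psi_0}\Big).
\]
By \eqref{eq:limits}, $u_0^k\to0$ and $u_1^k\to u$ uniformly. The function
$u_t^k$ is convex in $t$. Together with \eqref{eq:diag} this gives
\begin{equation}\label{eq:a}
\min u\leq\frac{u_{t'}^k-u_0^k}{t'}\leq\frac{u_t^k-u_0^k}{t}\leq u_1^k-u_0^k,
\qquad0<t'\leq t\leq1 .
\end{equation}
Since $\log\sum_j|e^{k\lambda_j\tau}\sigma_j(z)|^2$ is plurisubharmonic in
$(\tau,z)$, Lemma~\ref{lem:convex} gives
\begin{equation}\label{eq:b}
\cL(u_t^k)\leq(1-t)\cL(u_0^k)+t\cL(u_1^k),\qquad0\leq t\leq1 .
\end{equation}

By \eqref{eq:a} the functions $u_t^k$, $0\leq t\leq1$, are uniformly
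bounded. They are then also bounded in $W^{1,2}$, because every $w\in\cH$
satisfies
\[
\int_X|\dbar w|^2\mu=-\int_X(w-\min w)\Delta w\,\mu\leq n(\max w-\min w).
\]
By Rellich's lemma and a diagonal argument, there is a subsequence of the
$k$'s along which $u_t^k$ converges almost everywhere for each
$t\in\{1,\frac12,\frac13,\dots\}$. Call the limit $tv_t$.

Now let $k\to\infty$ along this subsequence and use dominated convergence.
Then \eqref{eq:a} gives (a) and \eqref{eq:b} gives (b). For (c), take
$H=H^t$ in \eqref{eq:jensen}, note that $\cE_k(H^t)=t\cE_k(H_u)$, and apply
\eqref{eq:bt} and \eqref{eq:limits}.
\end{proof}

\subsection{The orbit of the reference metric}

\begin{lem}\label{lem:lift}
Let $v$ be a smooth real function such that $V=\nabla v$ is holomorphic.
Then there is a one-parameter subgroup $g_\epsilon$ of $G$ such that
$g_\epsilon^*\psi_0-\psi_0=\epsilon v+O(\epsilon^2)$ uniformly on $X$.
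\end{lem}

\begin{proof}
Let $\zeta$ be the fiber coordinate in a local trivialization of $L$. The
function $\Psi=\psi_0-\log|\zeta|^2$ is globally defined off the zero
section, and $g^*\psi_0-\psi_0=\Psi\circ g-\Psi$ for $g\in G$. The local
function $h=v-V(\psi_0)$ is holomorphic, since
$h_{\bar b}=v_{\bar b}-V^a(\psi_0)_{a\bar b}=0$. So
$\tilde V=V-h\zeta\,\partial/\partial\zeta$ is a holomorphic, fiberwise
linear lift of $V$. It satisfies $\tilde V(\Psi)=v$. This equation
determines the lift, which is therefore globally defined. As $v$ is real,
the flow $g_\epsilon$ of $\frac12(\tilde V+\overline{\tilde V})$ has the
required property.
\end{proof}

Consider the normalized orbit
\[
\cO=\{w=g^*\psi_0-\psi_0:\ g\in G,\ \cE(w)=0\}\subset\cH .
\]

\begin{lem}\label{lem:compact}
For every constant $A$, the set $\{w\in\cO:w\leq A\}$ is compact in the
uniform topology.
\end{lem}

\begin{proof}
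Let $w=g^*\psi_0-\psi_0$ belong to this set. By \eqref{eq:E},
$0=(n+1)\cE(w)\leq\int w\MA(w)+nA$. The function
$w'=(g^{-1})^*\psi_0-\psi_0=-w\circ g^{-1}$ is in $\cH$, so
$\Delta w'\geq-n$. Green's formula and the identity $g^*\mu=\MA(w)$ give
\[
-\min w=\max w'\leq\int_Xw'\mu+C=-\int_Xw\MA(w)+C\leq nA+C,
\]
where $C$ depends only on $\omega_0$. Thus the set is uniformly bounded.

Take a sequence $w_j=g_j^*\psi_0-\psi_0$ in the set, and fix $k$ such that
$kL$ and $(k+1)L$ are very ample. By the bound just proved, the operators
induced by $g_j$ and $g_j^{-1}$ on $H^0(X,kL)$ are uniformly bounded for the
sup norm. So a subsequence converges in $GL(H^0(X,kL))$. The limit preserves
the cone over $X$ in $H^0(X,kL)^*$, since the cone is closed. Without its
vertex, this cone is the total space of $-kL$ without the zero section.
Hence the subsequence converges to an automorphism of $(X,kL)$.

Repeating this for $k+1$, we get a subsequence of $(g_j)$ which converges to
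an automorphism $g$ of $L=(k+1)L-kL$. An identity component is closed, so
$g\in G$, and $w_j\to w=g^*\psi_0-\psi_0$ uniformly along the subsequence.
Finally $\cE(w)=0$. Indeed, $\cE$ is $1$-Lipschitz on the convex set $\cH$
for the sup norm, because its differential is a probability measure.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The expansion at a critical point}

\begin{prop}\label{prop:key}
Assume that $0$ is critical, and let $u\in\cH$ satisfy $\cE(u)=0$. Then
$\cL(u)\geq0$. If $\cL(u)=0$, then there is a smooth real function $v$ such
that
\[
v\leq u,\qquad\int_Xv\,\mu=0,\qquad\nabla v\text{ is holomorphic}.
\]
\end{prop}

\begin{proof}
Take $v_t$ from Lemma~\ref{lem:path}. By (a), the $v_t$ are uniformly
bounded and decrease almost everywhere, as $t\to0$, to a bounded function
$v\leq u$. In particular $v_t\to v$ in $L^2$.

Fix a smooth real function $f$. For small $t$ we have $tf\in\cH$ and
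\[
\MA(tf)=\big(1+t\Delta f+O(t^2)\big)\mu,\qquad
\cE(tf)=t\int_Xf\mu+\frac{t^2}2\int_Xf\Delta f\,\mu+O(t^3).
\]
Taking $\phi=tf$ in (c) and dividing by $t$ gives the first inequality in
\begin{equation}\label{eq:key}
\frac t2\int_X(f-2v_t)\Delta f\,\mu-Ct^2\ \leq\ \int_Xv_t\,\mu\ \leq\
\cL(u)+\frac t2Q_0(v_t)+Ct^2,
\end{equation}
where $C$ is independent of $t$. The second inequality follows from (b) and
Lemma~\ref{lem:taylor}, since $\beta_0=\mu$. Letting $t\to0$ we obtain
\[
0\leq\int_Xv\,\mu\leq\cL(u),
\]
which proves the first assertion.

Suppose now that $\cL(u)=0$. Then $\int v\,\mu=0$. Divide the outer terms of
\eqref{eq:key} by $t/2$ and let $t\to0$. This gives
\[
\int_X(f-2v)\Delta f\,\mu\leq Q_0(v)\qquad\text{for every smooth real }f .
\]
Take for $f$ the orthogonal projection $f_m$ of $v$ onto the sum of the
first $m$ eigenspaces of $\Delta$ in $L^2(\mu)$. The left hand side is then
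$\int|\dbar f_m|^2\mu$. Letting $m\to\infty$ shows that $v\in W^{1,2}(X)$
and that
\[
\int_X|\dbar v|^2\beta_0=\int_X|\dbar v|^2\mu\leq Q_0(v).
\]
So equality holds in Lemma~\ref{lem:horm}. Since $\beta_0=\mu>0$, the
function $v$ has a smooth representative and $\nabla v$ is holomorphic. By
continuity, $v\leq u$ everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

\emph{Step 1: critical points are maximizers.} After a change of the
reference metric we may assume that the critical point is $0$. Any
$u\in\cH$ can be normalized by $\cE(u)=0$ without changing $\cF(u)$.
Proposition~\ref{prop:key} then gives $\cF(u)=-\cL(u)\leq0=\cF(0)$. This
proves (1).

\medskip
\emph{Step 2: smooth maximizers are critical.} Let $L+K_X$ be globally
generated and let $u$ be a smooth maximizer on $\overline{\cH}$. Consider
the open set $\Omega=\{\omega_u>0\}$. If $f$ is smooth with compact support
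in $\Omega$, then $\omega_{u+tf}\geq0$ for small $|t|$. Differentiating
$\cF(u+tf)$ at $t=0$ shows that $\MA(u)=\beta_u$ on $\Omega$.

Outside $\Omega$ we have $\omega_u^n=0$. Therefore
$\beta_u(\Omega)=\MA(u)(\Omega)=1$, and the two probability measures agree
on all of $X$. Their densities are continuous and $\beta_u>0$, so
$\omega_u^n>0$ everywhere. Thus $u\in\cH$, and $u$ is critical.

\medskip
\emph{Step 3: uniqueness.} Consider two smooth maximizers. By Step 2 we may
assume that one of them is $0$, which is critical, and that the other is
$u\in\cH$, with $\cE(u)=\cL(u)=0$. We must show that $u\in\cO$.

By Lemma~\ref{lem:compact}, the function $w\mapsto\max(w-u)$ attains its
minimum $M$ on $\cO$ at some $w_0$. This $w_0$ is critical, so
$\cF(w_0)=\cF(0)$ by Step 1, and hence $\cE(w_0)=\cL(w_0)=0$. Take
$\psi_0+w_0$ as the new reference weight and replace $u$ by $u-w_0$. In
terms of metrics this changes neither $\cE$, $\cL$ nor $\cO$. So we may
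assume that $w_0=0$, that is, $M=\max(-u)$.

Let $v\leq u$ be given by Proposition~\ref{prop:key}. Put
$w_\epsilon=g_\epsilon^*\psi_0-\psi_0=\epsilon v+O(\epsilon^2)$, with
$g_\epsilon$ as in Lemma~\ref{lem:lift}. Since $\int v\,\mu=0$, we have
$\cE(w_\epsilon)=O(\epsilon^2)$. The function $w_\epsilon-\cE(w_\epsilon)$
belongs to $\cO$. Hence, for small $\epsilon>0$,
\[
M\leq\max(\epsilon v-u)+O(\epsilon^2)
\leq\max(\epsilon u-u)+O(\epsilon^2)=(1-\epsilon)M+O(\epsilon^2).
\]
It follows that $M\leq0$, which means that $u\geq0$. All terms in
\eqref{eq:E} are then non-negative, so
$0=\cE(u)\geq\frac1{n+1}\int u\,\mu$. Therefore $u=0\in\cO$, which proves
(2).\qed

\end{document}
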